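\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\noi}{\noindent}
\begin{document}
\title{A Quasiprobability Criterion for Classicality of Spin-1/2
Particles and the Purity at Which Typical States Cease to Be Classical}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A state of $N$ spin-1/2 particles is called classical if its
measurement statistics admit a local hidden variable model. Puri
(Phys. Rev. A {\bf 86}, 052111 (2012)) proposed, on the evidence of
examples, that a state is classical and separable if the joint
quasiprobability (JQP) of three orthogonal components of each spin is
non-negative. We prove that this condition does imply classicality of
two spins under measurements of spin components. It does not imply
classicality for any $N\ge5$, it does not imply separability, and its
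two-component version fails for the singlet. We replace it by a JQP
based criterion which is proved for every $N$ and for all generalized
measurements. For typical states the new criterion is optimal to
within a factor of two in the excess purity. Among the states with
${\rm Tr}\hat\rho^2=2^{-N}+\kappa(2/5)^NN\ln N$, a fraction tending to
one satisfies the criterion if $0<\kappa<1$, and a fraction tending to
one violates a Bell inequality if $\kappa>2$. In both cases almost all
the states are entangled and have a positive JQP.
\end{abstract}

\section{Introduction}

Device independent protocols of quantum information need correlations
that no local hidden variable (LHV) model reproduces, and it is
therefore important to know which states can supply them. We call a
state of $N$ spin-1/2s classical if every finite family of local
measurements on it has an LHV model. Each separable state,
\begin{equation}
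\hat\rho=\sum_iq_i\,\hat\rho^{(1)}_i\otimes\cdots\otimes\hat\rho^{(N)}_i,
\qquad q_i\ge0,
\end{equation}
is classical, and Werner showed that the converse is
false~\cite{werner}.

Much is now known for two spins. The Werner state is classical exactly
up to the visibility $1/K_G(3)$, where $K_G(d)$ is the Grothendieck
constant of order $d$. This holds for spin components~\cite{agt} and,
as shown recently, for generalized measurements
(POVMs)~\cite{zzbc}. For more spins there are models for special
families~\cite{toth,bowles}, numerical constructions for small
systems~\cite{algo}, and bounds on the white noise that makes an
arbitrary state classical~\cite{loubenets}. Closeness to the maximally
mixed state is conveniently measured by
\begin{equation}
r^2=2^N\Tr\hat\rho^2-1.
\label{r}
\end{equation}
All states are separable up to $r^2$ of order $3^{-N}$, and this order
cannot be improved~\cite{gb}. In the other direction, random tensors
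are known to produce multipartite Bell violations~\cite{random}, and
entanglement thresholds are known for random states~\cite{asy}. We are
not aware of an earlier determination of the purity at which a typical
state of many spins stops being classical.

Quasiprobabilities offer a way to treat all $N$ at once. They have been
used to construct LHV models for the very noisy states of liquid state
NMR~\cite{caves}. Puri~\cite{puri1,puri2}, guided by the $P$-function
of quantum optics, proposed to decide classicality and separability
from the sign of a joint quasiprobability (JQP) of spin components. The
proposal was tested on six families of mixed states but was not proved.

In this paper we examine that proposal and replace it by a criterion
with a proof. The JQP in the new criterion is allowed to be negative.
It need only be close to a suitable positive part, in a norm that gives
little weight to rapid oscillations. Our main result is that this
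criterion locates the classical to non-classical transition of typical
states. Put
\begin{equation}
r_N^2=(4/5)^NN\ln N .
\end{equation}

{\it Let $r$ depend on $N$, with $0<r^2\le1/(3N\ln N)$. Draw $\hat\rho$
uniformly from the Hilbert--Schmidt sphere of Hermitian matrices of
unit trace which obey (\ref{r}), and let $\kappa$ be a constant. With
probability tending to one as $N\to\infty$:

\noi
(A) $\hat\rho$ is a density matrix, and its JQP is positive for every
choice of the orthogonal directions;

\noi
(B) if $r^2\le\kappa r_N^2$ with $\kappa<1$, then $\hat\rho$ satisfies
the new criterion and is classical for all POVMs;

\noi
(C) if $r^2\ge\kappa r_N^2$ with $\kappa>2$, then $\hat\rho$ violates a
Bell inequality for spin components;

\noi
(D) if $r^2\ge\kappa2^{-N}r_N^2$ with $\kappa>2$, then $\hat\rho$ is
not separable.}

\vskip .1in
By (A), these statements also hold for the uniform distribution on the
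states of the given purity. Part (B) is the substantial one. The other
three follow from a standard estimate for Gaussian tensors. Parts (B)
and (C) fix the threshold in $r^2$ to within a factor of two, whether or
not POVMs are allowed. Part (D) shows that (B) goes exponentially
beyond anything that separability can give. Parts (A) and (C) show that
the earlier criterion is wrong for almost all states in an
exponentially wide range of $r^2$.

Section~\ref{sec2} recalls the JQP and derives the new criterion,
together with a necessary condition for classicality.
Section~\ref{sec3} applies these first to particular states and then to
typical ones. Section~\ref{sec4} contains the conclusions.

\section{Joint Quasiprobability and Local Models for $N$ Spin-1/2s}
\label{sec2}

Expand the state in products of Pauli matrices,
\begin{equation}
\hat\rho=2^{-N}\sum_{\mu\in\{0,1,2,3\}^N}x_\mu\hat\sigma_\mu,\qquad
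x_0=1,\qquad r^2=\sum_{\mu\ne0}x_\mu^2 ,
\end{equation}
and let $|\mu|$ be the number of non-zero entries of $\mu$. For vectors
${\bf n}_1,\ldots,{\bf n}_N$ write $n_\mu=\prod_jn_{j,\mu_j}$, with
$n_{j,0}=1$, and put $X({\bf n})=\sum_{\mu\ne0}x_\mu n_\mu$. This
function is affine in each ${\bf n}_j$, and
\begin{equation}
\Tr\Big[\hat\rho\bigotimes_j(1+{\bf n}_j\cdot\hat{\boldsymbol\sigma})\Big]
=1+X({\bf n}).
\end{equation}
Choose an orthonormal triad $({\bf a}_j,{\bf b}_j,{\bf c}_j)$ for each
spin. The symmetrically ordered JQP of~\cite{puri1,puri2} is
\begin{equation}
p(\boldsymbol\epsilon)=8^{-N}\big[1+X(\boldsymbol\epsilon)\big],\qquad
\boldsymbol\epsilon_j=\pm{\bf a}_j\pm{\bf b}_j\pm{\bf c}_j .
\label{jqp}
\end{equation}
In~\cite{puri2} each triad contains the mean direction of its spin, and
is arbitrary if the mean vanishes. The proposal made there has two
parts:

{\it (i) If $p\ge0$, the state is classical and separable. (ii) If the
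marginal of $p$ for two of the three components of each spin is
non-negative, the state is classical.}

\vskip .1in
To obtain a criterion that can be proved, we construct local models
explicitly. Every POVM of a spin-1/2 with finitely many outcomes is a
coarse graining of one with elements
\begin{equation}
m_i(1+{\bf n}_i\cdot\hat{\boldsymbol\sigma}),\qquad m_i>0,\quad
|{\bf n}_i|=1,\quad\sum_im_i=1,\quad\sum_im_i{\bf n}_i=0 .
\end{equation}
A spin component corresponds to two opposite vectors with $m_i=1/2$.
The probability of the outcomes $i_1,\ldots,i_N$ is the product of
their weights $m$ times $1+X({\bf n}_{i_1},\ldots,{\bf n}_{i_N})$.

A {\it response} of one spin assigns to the outcomes of each
measurement numbers $F_i\ge-1$ with $\sum_im_iF_i=0$, so that the
$m_i(1+F_i)$ are probabilities. Call a function of the measurements and
outcomes {\it local} if it is an integral of products
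$\prod_j(1+F^{(j)}_{i_j})$ against a finite positive measure. Local
functions form a convex cone. The state is classical precisely when
$1+X$ is local for every finite family of measurements. We shall use
three kinds of response.

The first kind is labelled by a unit vector $\boldsymbol\lambda$. Given
a POVM, let ${\bf e}_1,{\bf e}_2,{\bf e}_3$ be an orthonormal eigenbasis
of $\sum_im_i{\bf n}_i{\bf n}_i^T$. Put $n_{ik}={\bf n}_i\cdot{\bf e}_k$,
$s_k=\sgn({\bf e}_k\cdot\boldsymbol\lambda)$ and
\begin{equation}
O_i=\sum_kn_{ik}s_k,\qquad
E_i=\sum_{k<k'}n_{ik}n_{ik'}s_ks_{k'}=\frac{O_i^2-1}{2}.
\label{OE}
\end{equation}
By the choice of basis, $\sum_im_in_{ik}n_{ik'}=0$ for $k\ne k'$. Hence
$\sum_im_iO_i=\sum_im_iE_i=0$. Since $1+O_i+E_i=(1+O_i)^2/2$, the sum
$O_i+E_i$ is a response. This quadratic formula is due to Zhang, Zang,
Bai and Chen~\cite{zzbc}, following the models of~\cite{zcr}.

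All integrals over spheres will use the uniform probability measure.
The function $O_i$ is odd in $\boldsymbol\lambda$, and $E_i$ is even with
mean zero. Also $\int s_k\,2\boldsymbol\lambda\,d\boldsymbol\lambda={\bf e}_k$.
For a square integrable function $w$ of
$\lambda=(\boldsymbol\lambda_1,\ldots,\boldsymbol\lambda_N)$ define
\begin{equation}
{\cal B}w=\int w(\lambda)\prod_j
\big[1+O_{i_j}(\boldsymbol\lambda_j)+E_{i_j}(\boldsymbol\lambda_j)\big]\,d\lambda .
\end{equation}
Then ${\cal B}h$ is local whenever $h\ge0$, and
\begin{equation}
{\cal B}P=1+X,\qquad\mbox{where}\quad P(\lambda)=1+X(2\lambda).
\label{P}
\end{equation}
Thus $P$ is the polynomial that appears in (\ref{jqp}), evaluated on
spheres of radius 2 instead of the vertices of cubes. We call it the
spherical JQP.

The second kind of response gives up a little of the odd part in order
to enlarge the even part. Fix
\begin{equation}
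\beta=11/10,\qquad\alpha^2=\beta(2-\beta)=99/100,\qquad\alpha>0 .
\end{equation}
Then $1+\alpha O_i+\beta E_i=(\beta/2)(O_i+\alpha/\beta)^2\ge0$, so
$\alpha O_i+\beta E_i$ is a response. Let $\Gamma$ be the operator which,
in each variable $\boldsymbol\lambda_j$, leaves the mean unchanged,
multiplies the odd part by $\alpha$, and multiplies the even part of
mean zero by $\beta$. It is self-adjoint and invertible, and
\begin{equation}
{\cal B}\Gamma h'=\int h'(\lambda)\prod_j
\big[1+\alpha O_{i_j}+\beta E_{i_j}\big]\,d\lambda .
\label{gamma}
\end{equation}
Hence ${\cal B}\Gamma h'$ is local whenever $h'\ge0$.

The third kind of response serves to cancel small errors. Let $Y_{lm}$
be real orthonormal spherical harmonics, and let $w_{l_1\ldots l_N}$ be
the component of $w$ of degree $l_j$ in $\boldsymbol\lambda_j$. Define
\begin{equation}
\|w\|_*^2=\sum_{l_1,\ldots,l_N}\theta_{l_1}\cdots\theta_{l_N}
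\|w_{l_1\ldots l_N}\|_2^2,\qquad
\theta_0=1,\quad\theta_l=\frac{10^3(1+\log_2l)^2}{l}.
\label{norm}
\end{equation}
Note that $\theta_l\le3000$ for all $l$.

By (\ref{OE}), $O_i+E_i=\sum_\phi c_{i\phi}\phi$, where $\phi$ runs over
the six functions $s_k$ and $s_ks_{k'}$. The coefficients satisfy
\begin{equation}
\sum_im_ic_{i\phi}=0,\qquad\sum_\phi|c_{i\phi}|\le\sqrt3+1<3 .
\label{c}
\end{equation}
We need a bound on the components $\phi_l$ of degree $l$ of these
functions. A great circle separates a random pair of points at angular
distance $\vartheta$ with probability $\vartheta/\pi$. So $\phi$ differs
at the two points with probability at most $2\vartheta/\pi$, which gives
\begin{equation}
\sum_l\|\phi_l\|_2^2\,[1-L_l(\cos\vartheta)]\le4\vartheta/\pi ,
\end{equation}
where $L_l$ is the Legendre polynomial. For $J\ge4$ take
$\vartheta=\arcsin(4/J)\le2\pi/J$. Bernstein's inequality
$|L_l(\cos\vartheta)|\le(\pi l\sin\vartheta/2)^{-1/2}$~\cite{szego}
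gives $|L_l|<1/2$ for $l\ge J$. Therefore
\begin{equation}
\sum_{l\ge J}\|\phi_l\|_2^2\le16/J ,
\label{tail}
\end{equation}
and this is trivially true for $J<4$ as well.

Let $\omega_{lm}$ ($l\ge1$) be independent standard Gaussian variables,
and put
\begin{equation}
G_\phi=\sum_{l\ge1,m}\Big(\frac{9\pi}{2\theta_l}\Big)^{1/2}
\langle\phi,Y_{lm}\rangle\,\omega_{lm}.
\end{equation}
Applying (\ref{tail}) to the blocks $2^\nu\le l<2^{\nu+1}$, we find that
the variance $v_\phi^2$ of $G_\phi$ obeys
\begin{equation}
v_\phi^2\le\sum_{\nu\ge0}\frac{9\pi}{2000}\,
\frac{2^{\nu+1}}{(\nu+1)^2}\,\frac{16}{2^\nu}<1 .
\end{equation}
As in Gaussian proofs of Grothendieck's inequality~\cite{rietz}, we now
pass to signs:
\begin{equation}
F_i^\omega=\frac13\sum_\phi c_{i\phi}\,v_\phi\,\sgn\,G_\phi .
\end{equation}
By (\ref{c}), $|F_i^\omega|\le1$, and both $F^\omega$ and $-F^\omega$ are
responses. Set $\omega_{00}=1$. The identity
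$\E[\omega_{lm}\,\sgn\,G_\phi]=\sqrt{2/\pi}\;\E[\omega_{lm}G_\phi]/v_\phi$
for $l\ge1$, together with $\E F_i^\omega=0$, gives for all $l\ge0$
\begin{equation}
\E\big[\sqrt{\theta_l}\,\omega_{lm}(1+F_i^\omega)\big]
=\langle Y_{lm},1+O_i+E_i\rangle .
\label{rep}
\end{equation}

Give each spin an independent copy $\omega^{(j)}$ of these variables. In
the harmonic expansion of $w$, replace each
$Y_{lm}(\boldsymbol\lambda_j)$ by $\sqrt{\theta_l}\,\omega^{(j)}_{lm}$,
and call the result $D$. Then $\E D^2=\|w\|_*^2$, and (\ref{rep}) gives
${\cal B}w=\E[D\prod_j(1+F^{\omega^{(j)}})]$. For a constant $\delta$ we
may therefore write
\begin{equation}
\delta+{\cal B}w=\big(\delta-2^N\E|D|\big)
+\E\Big[|D|\Big(2^N+\sgn(D)\prod_j(1+F^{\omega^{(j)}})\Big)\Big].
\label{absorb}
\end{equation}
Now $2^N$ equals the sum of $\prod_j(1\pm F^{\omega^{(j)}})$ over all
$2^N$ choices of signs. So the last term of (\ref{absorb}) is local.
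Since $\E|D|\le\|w\|_*$, the whole expression is local if
$\|w\|_*\le2^{-N}\delta$.

For a spin component, the basis ${\bf e}_k$ contains the direction of
measurement, so $E_i=0$. In that case ${\cal B}$ annihilates every
component with an even degree $l_j\ge2$. Combining this remark with
(\ref{P}), (\ref{gamma}) and (\ref{absorb}), we have proved the
following criterion.

{\it A state of $N$ spin-1/2s is classical for all POVMs if its
spherical JQP can be written, with square integrable terms, as
\begin{equation}
P=\delta+h+\Gamma h'+w,\qquad h\ge0,\quad h'\ge0,\quad
\|w\|_*\le2^{-N}\delta ,
\label{crit}
\end{equation}
where $\delta\ge0$ is a constant. It is classical for spin components
if this holds after all components with some even degree $l_j\ge2$ have
been dropped from $w$.}

\vskip .1in
The functions $P$ which admit (\ref{crit}) form a convex cone. The
special case $P\ge0$ already follows from~\cite{zcr}. The new ingredients
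are the terms $\Gamma h'$ and $w$.

We also need a necessary condition. It extends the rotationally
invariant Bell inequalities of~\cite{nagata} to correlations of all
orders. Given $\eta>0$, discretize the Haar measure of the rotation
group. This gives finitely many directions ${\bf a}$, grouped in
orthonormal triads, with weights $\pi_{\bf a}$ such that
\begin{equation}
\sum_{\bf a}\pi_{\bf a}{\bf a}{\bf a}^T=I/3,\qquad
\sum_{\bf a}\pi_{\bf a}|{\bf a}\cdot{\bf u}|\le\tfrac12+\eta
\quad\mbox{for all unit }{\bf u}.
\end{equation}
For a classical state, the outcomes $\epsilon_j({\bf a})=\pm1$ have a
joint distribution. The vectors
${\bf v}_j=4\sum_{\bf a}\pi_{\bf a}\epsilon_j({\bf a}){\bf a}$ have length
at most $2+4\eta$, and their moments are
$\langle v_\mu\rangle=(4/3)^{|\mu|}x_\mu$. We average $X({\bf v})$ and let
$\eta\to0$. Since $X$ is affine in each argument, its maximum over a
product of balls is attained on the spheres. This gives:

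{\it A state which is classical for spin components satisfies}
\begin{equation}
\sum_{\mu\ne0}(4/3)^{|\mu|}x_\mu^2\le\max_\lambda X(2\lambda).
\label{nec}
\end{equation}
A separable state has $x_\mu=\langle n_\mu\rangle$ for random unit
vectors ${\bf n}_j$. Averaging $X(3{\bf n})$ shows in the same way that
it satisfies
\begin{equation}
\sum_{\mu\ne0}3^{|\mu|}x_\mu^2\le\max_\lambda X(3\lambda).
\label{sep}
\end{equation}

\section{Classicality and Separability of Particular and Typical Mixed
States}
\label{sec3}

Items 1--4 below concern measurements of spin components. Items 5 and 6
prove the statements (A)--(D). We write $u_+=\max(u,0)$.

\vskip .2in\noi
1. Consider first the cases which led to part (ii) of the earlier
criterion. Let $u={\bf n}\cdot\boldsymbol\lambda$ with ${\bf n}$ a unit
vector. Then $4u_+=1+2u+(2|u|-1)$, and the last term contains only even
degrees $l\ge2$. So a pure product state satisfies the criterion for
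spin components with $h=\prod_j4({\bf n}_j\cdot\boldsymbol\lambda_j)_+$,
$\delta=0$ and $h'=0$. By convexity, every separable state satisfies it.

Werner's state, with singlet weight $x$, has
$P=1-4x\boldsymbol\lambda_1\cdot\boldsymbol\lambda_2$. At $x=1/2$ we take
$h=4(-\boldsymbol\lambda_1\cdot\boldsymbol\lambda_2)_+$. The state of
T\'oth and Ac\'in~\cite{toth} has
\begin{equation}
P=1+\tfrac43\boldsymbol\lambda_2\cdot\boldsymbol\lambda_3
-2c\,\boldsymbol\lambda_1\cdot(\boldsymbol\lambda_2+\boldsymbol\lambda_3).
\end{equation}
At $c=1$ we take
$h=16(-\boldsymbol\lambda_1\cdot\boldsymbol\lambda_2)_+
(-\boldsymbol\lambda_1\cdot\boldsymbol\lambda_3)_+$. Up to even degrees
$l\ge2$, this equals
$(1-2\boldsymbol\lambda_1\cdot\boldsymbol\lambda_2)
(1-2\boldsymbol\lambda_1\cdot\boldsymbol\lambda_3)$, and hence $P$. Both
families are separable when their parameter vanishes. The criterion
thus contains the known ranges $x\le1/2$ and $0\le c\le1$ used as tests
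in~\cite{puri2}.

\vskip .2in\noi
2. Next we prove the classicality asserted in part (i) for $N=2$.

{\it A state of two spin-1/2s with $p\ge0$, for some pair of triads, is
classical for spin components.}

Let $A_k$ and $B_k$ be the coordinates of the two arguments of $X$ in
the two triads. The hypothesis says that $1+X\ge0$ whenever all
$A_k,B_k=\pm1$. In other words, $1+X$ is itself a valid Bell inequality
for three two-valued settings per party. It is therefore a non-negative
combination of the facet inequalities of that scenario. These are
known~\cite{facets}. Up to signed permutations of the coordinates and
exchange of the parties, they are
\begin{align}
&(1+A_1)(1+B_1),\label{f1}\\
&2+A_1(B_1+B_2)+A_2(B_1-B_2),\label{f2}\\
&4+A_1+A_2+B_1+B_2+(A_1+A_2)(B_1+B_2)\nonumber\\
&\qquad+A_3(B_1-B_2)+(A_1-A_2)B_3 .\label{f3}
\end{align}
The decomposition is an identity between functions affine in ${\bf A}$
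and in ${\bf B}$, so it holds for unit vectors too. It remains to show
that each of (\ref{f1})--(\ref{f3}) is local as a function of unit
vectors.

The first is a product of responses. For the other two we use Krivine's
theorem $K_G(2)=\sqrt2$~\cite{krivine}. It says that, for finitely many
vectors ${\bf u},{\bf u}'$ in the unit disc, ${\bf u}\cdot{\bf u}'/\sqrt2$
is the correlation of classical random signs. Multiplying all the signs
by a common random sign removes their means. Hence
$1+{\bf u}\cdot{\bf u}'/\sqrt2$ is local. The expression (\ref{f2}) is
twice this function, with ${\bf u}=(A_1,A_2)$ and
${\bf u}'=(B_1+B_2,B_1-B_2)/\sqrt2$. Finally, (\ref{f3}) equals
\begin{equation}
\Big(1+\frac1{\sqrt2}\Big)(1+y)(1+y')
+\Big(1-\frac1{\sqrt2}\Big)(1-y)(1-y')
+2\Big(1+\frac{{\bf u}\cdot{\bf u}'}{\sqrt2}\Big),
\end{equation}
where
\begin{align}
y&=(A_1+A_2)/\sqrt2,&{\bf u}&=\big((A_1-A_2)/\sqrt2,\;A_3\big),\nonumber\\
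y'&=(B_1+B_2)/\sqrt2,&{\bf u}'&=\big(B_3,\;(B_1-B_2)/\sqrt2\big).
\end{align}
Each of the three terms is local, which completes the proof.

\vskip .2in\noi
3. The other assertions of the earlier criterion fail already for two
spins. The mean spins vanish in Werner's state, so any triads are
allowed. Obtain the second triad from the first by a rotation through
$45^\circ$ about ${\bf a}$. Then
\begin{equation}
\min_{\boldsymbol\epsilon}\,64\,p
=1-x\max_{\boldsymbol\epsilon}\boldsymbol\epsilon_1\cdot\boldsymbol\epsilon_2
=1-(1+\sqrt2)x .
\end{equation}
For $1/3<x\le\sqrt2-1$ the JQP is non-negative, although the state is
entangled~\cite{werner}.

For part (ii), take the singlet with a common triad. Keep the components
${\bf b},{\bf c}$ of the first spin and ${\bf a},{\bf c}$ of the second,
as is done in the fifth example of~\cite{puri2}. The marginal JQP is
$(1-\epsilon^{(1)}_c\epsilon^{(2)}_c)/16\ge0$, and yet the singlet
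violates the CHSH inequality. Requiring the same axes for both spins
does not repair either assertion, since the rotation of the axes can be
absorbed into the state.

\vskip .2in\noi
4. Consider now five spins, with $|\bar0\rangle=|00000\rangle$ and
$|\bar1\rangle=|11111\rangle$, in the state
\begin{equation}
\hat\rho=\frac1{38}\Big[I+3|\bar0\rangle\langle\bar0|
+3|\bar1\rangle\langle\bar1|
+4|\bar0\rangle\langle\bar1|+4|\bar1\rangle\langle\bar0|\Big].
\end{equation}
It is a density matrix, and its mean spins vanish. For the triads
$(x,y,z)$,
\begin{equation}
38\,[1+X(\boldsymbol\epsilon)]=32+3\prod_j(1+\epsilon_{jz})
+3\prod_j(1-\epsilon_{jz})
+8\,{\rm Re}\prod_j(\epsilon_{jx}+{\rm i}\epsilon_{jy}).
\end{equation}
The last product has real part $\pm4$, so $p\ge0$.

The correlation of the equatorial components at angles $\varphi_j$ is
$C(\varphi)=(4/19)\cos\sum_j\varphi_j$. Any function
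$\epsilon(\varphi)=\pm1$ has
$|\int_0^\pi\epsilon(\varphi){\rm e}^{{\rm i}\varphi}d\varphi|\le2$.
Hence LHV models obey \.Zukowski's inequality~\cite{zukowski},
\begin{equation}
\int_{[0,\pi]^5}C(\varphi)\cos\Big(\sum_j\varphi_j\Big)\,d^5\varphi\le32 .
\end{equation}
For our state the left side is $2\pi^5/19>32.2$. A sufficiently fine
Riemann sum gives a violation with finitely many settings. Adding
maximally mixed spins shows that $p\ge0$ fails to imply classicality for
every $N\ge5$.

\vskip .2in\noi
5. We turn to typical states and prove (A), (C) and (D). In this item,
all estimates hold with probability tending to one.

Let $Z_\mu$ be independent standard Gaussian variables. The uniform
distribution on the sphere is obtained by setting, for $\mu\ne0$,
\begin{equation}
x_\mu=\tau Z_\mu,\qquad\tau=r\Big(\sum_{\mu\ne0}Z_\mu^2\Big)^{-1/2}.
\end{equation}
For fixed $y>0$, the sum $\sum_\mu y^{|\mu|}Z_\mu^2$ has mean $(1+3y)^N$
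and variance $2(1+3y^2)^N$. By Chebyshev's inequality,
\begin{equation}
\tau=(1+o(1))\,2^{-N}r,\qquad
\sum_{\mu\ne0}y^{|\mu|}x_\mu^2=(1+o(1))\,\tau^2(1+3y)^N .
\label{lln}
\end{equation}
For fixed $s>0$, define the Gaussian field
$f_s(\lambda)=(1+s^2)^{-N/2}\sum_\mu Z_\mu s^{|\mu|}\lambda_\mu$. It
satisfies
\begin{align}
\E f_s(\lambda)f_s(\lambda')&=\prod_j
\frac{1+s^2\boldsymbol\lambda_j\cdot\boldsymbol\lambda'_j}{1+s^2},
\label{cov}\\
X(s\lambda)&=\tau\big[(1+s^2)^{N/2}f_s(\lambda)-Z_0\big].\label{Xf}
\end{align}
We claim that
\begin{equation}
M\equiv\max_\lambda|f_s(\lambda)|\le\sqrt{(2+o(1))N\ln N}.
\label{sup}
\end{equation}

To see this, take on each sphere a coarse net of mesh $1/(\sqrt N\ln N)$
and a fine net of mesh $N^{-2}$. The product nets can be chosen to have
$N^{(1+o(1))N}$ and $N^{(4+o(1))N}$ points. A union bound gives
(\ref{sup}) on the coarse net. If $\lambda$ is a fine point and
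$\lambda'$ is its nearest coarse point, then by (\ref{cov}) the
difference $f_s(\lambda)-f_s(\lambda')$ has variance at most
$\sum_j|\boldsymbol\lambda_j-\boldsymbol\lambda_j'|^2\le1/\ln^2N$. A
second union bound shows that all these differences are below
$3\sqrt{N\ln N}/\ln N$ in modulus. Lastly, $f_s$ is affine in each
$\boldsymbol\lambda_j$, with gradient of length at most $M$. Passing from
the fine net to an arbitrary point therefore changes it by at most
$M/N$. This proves (\ref{sup}).

The matrix Gaussian series bound~\cite{tropp} states that the operator
norm of $\sum_{\mu\ne0}Z_\mu\hat\sigma_\mu$ exceeds $y$ with probability
at most $2^{N+1}\exp(-y^2/(2\cdot4^N))$. Taking $y=2^{N+1}\sqrt N$ gives
$\|2^N\hat\rho-I\|\le(2+o(1))r\sqrt N\to0$. So $\hat\rho$ is a density
matrix. For any triads, $|\boldsymbol\epsilon_j|=\sqrt3$. Equations
(\ref{Xf}) and (\ref{sup}) with $s=\sqrt3$ then give
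$|X(\boldsymbol\epsilon)|\le\sqrt{2/3}+o(1)<1$. This proves (A).

Next put
\begin{equation}
b_0=\tau5^{N/2},\qquad b_0^2=(1+o(1))\,(5/4)^Nr^2 .
\label{b0}
\end{equation}
The left side of (\ref{nec}) is $(1+o(1))b_0^2$, and its right side is at
most $b_0\sqrt{(2+o(1))N\ln N}$. The inequality thus fails when
$r^2\ge\kappa r_N^2$ with $\kappa>2$, which proves (C). The same
comparison in (\ref{sep}), with $\tau10^{N/2}$ in place of $b_0$, proves
(D).

\vskip .2in\noi
6. Finally we prove (B). Write $f=f_2$, so that $P=1-\tau Z_0+b_0f$. The
bound (\ref{sup}) guarantees $P\ge0$ when $b_0^2\le1/(3N\ln N)$. We must
instead reach $b_0^2$ close to $N\ln N$, where the fluctuations of $P$
far exceed its mean. The idea is to take for $h$ a positive, nonlinear
function of $f$ whose linear part is the required one. The terms
$\Gamma h'$ and $w$ then cancel its nonlinear parts.

Choose constants $0<t<1$, $\kappa'$ and $\delta>0$ such that
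\begin{equation}
(1+3\delta)^2\kappa<\kappa'<\frac{1+t^2}{2},
\label{par}
\end{equation}
and put $b^2=\kappa'N\ln N$. It suffices to show that $1+2\delta+bf$ has
the form (\ref{crit}) with probability tending to one. Indeed,
\begin{equation}
P=\frac{b_0}{b}(1+2\delta+bf)
+\Big[1-\tau Z_0-\frac{b_0}{b}(1+2\delta)\Big].
\end{equation}
By (\ref{b0}) and (\ref{par}), the constant in square brackets is
positive with probability tending to one, and it can then be added to
$h$.

Let $H_k$ be the Hermite polynomials orthonormal for the standard
Gaussian measure. Let $\psi>0$ be the ratio of the Gaussian density of
mean $b$ and variance $1-t^2$ to the standard one. Mehler's
formula~\cite{janson} gives
\begin{equation}
\psi=\sum_{k\ge0}a_kH_k,\qquad a_k=t^kH_k(b/t),\qquad a_0=1,\quad a_1=b,
\end{equation}
and, for $0\le z\le1$,
\begin{equation}
\sum_ka_k^2z^k=(1-t^4z^2)^{-1/2}\exp\Big(\frac{b^2z}{1+t^2z}\Big).
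\end{equation}
Put $C_t=(1-t^4)^{-1/2}$. Taking $z=1/b^2$ and $z=1$, with $N$ large, we
get for every $K$
\begin{equation}
\sum_{k\le K}a_k^2\le{\rm e}\,C_t\,b^{2K},\qquad
\sum_ka_k^2=C_t\,N^{\kappa'N/(1+t^2)} .
\label{ak}
\end{equation}

The fields $\chi_k=H_k(f)$ of different orders are uncorrelated. By
(\ref{cov}), the covariance of $\chi_k$ is
$\prod_j\gamma(\boldsymbol\lambda_j\cdot\boldsymbol\lambda'_j)^k$, where
$\gamma(u)=(1+4u)/5$. Expand
\begin{equation}
\gamma(u)^k=\sum_{l=0}^kg_lL_l(u),\qquad g_l\ge0,\qquad\sum_lg_l=1 .
\end{equation}
The $g_l$ depend on $k$, and they are non-negative because $\gamma^k$ is
a positive definite kernel. The components of $\chi_k$ of different
degrees $(l_1,\ldots,l_N)$ are uncorrelated, and have variance
$\prod_jg_{l_j}$ at every point. Consequently
\begin{align}
\E\|\chi_k\|_*^2&=\Theta_k^N,&
\Theta_k&=\sum_l\theta_lg_l,\label{Th}\\
\E\big[(\Gamma^{-1}\chi_k)(\lambda)^2\big]&=\Xi_k^N,&
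\Xi_k&=g_0+\frac{g_{\rm odd}}{\alpha^2}+\frac{g_{\rm even}}{\beta^2}.
\label{Xi}
\end{align}
Here $g_{\rm odd}$ is the sum of the $g_l$ over odd $l$, and
$g_{\rm even}$ is their sum over even $l\ge2$.

To bound $\Theta_k$, note that
\begin{equation}
\frac{g_l}{2l+1}\le\frac12\int_{-1}^1|\gamma|^kdu
=\frac58\,\frac{1+(3/5)^{k+1}}{k+1}\le\frac1k .
\end{equation}
We use this for $l\le\sqrt k$, and $\sum_lg_l=1$ for $l>\sqrt k$. The
result is
\begin{equation}
\Theta_k\le\frac1k+10^3(1+\log_2k)^2\Big(\frac3{\sqrt k}+\frac1{\sqrt k}\Big)
\le\frac{5000\,(1+\log_2k)^2}{\sqrt k}.
\label{Thb}
\end{equation}
To bound $\Xi_k$ for $k\ge2$, note that
\begin{equation}
g_0\le\frac12\int_{-1}^1\gamma^2du=\frac{19}{75},\qquad
g_{\rm odd}=\frac{1-(-3/5)^k}{2}\le\frac{76}{125}.
\end{equation}
Hence $g_{\rm even}>0.138$, and
\begin{equation}
\Xi_k=1+\frac{g_{\rm odd}}{99}-\frac{21}{121}\,g_{\rm even}<0.99
\qquad(k\ge2).
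\label{Xib}
\end{equation}

By (\ref{Thb}), there is an absolute constant $k_0\ge3$ such that
$\Theta_k\le1/8$ for all $k\ge k_0$. Split
\begin{equation}
\psi(f)=1+bf+U+T,\qquad U=\sum_{2\le k<k_0}a_k\chi_k,\qquad
T=\sum_{k\ge k_0}a_k\chi_k .
\end{equation}
The series converges in mean square, and therefore also in the norm
(\ref{norm}).

Consider first $T$. By (\ref{Th}),
$\E\|T\|_*^2=\sum_{k\ge k_0}a_k^2\Theta_k^N$. Let
$K=\lfloor N/\ln^2N\rfloor$. Then $b^{2K}={\rm e}^{o(N)}$, and
(\ref{Thb}) gives $\Theta_k\le N^{-1/2+o(1)}$ uniformly for $k>K$.
Dividing the sum at $K$ and using (\ref{ak}), we obtain
\begin{equation}
\E\|T\|_*^2\le{\rm e}^{o(N)}8^{-N}
+N^{[\kappa'/(1+t^2)-1/2+o(1)]N}=o(4^{-N}).
\label{T}
\end{equation}
The exponent in the second term is negative by (\ref{par}). This is the
step which requires $\kappa<1$.

Consider next $u=\Gamma^{-1}U$. At each point $\lambda$, it is a
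polynomial of degree less than $k_0$ in the $Z_\mu$. By (\ref{ak}),
(\ref{Xi}) and (\ref{Xib}),
\begin{equation}
\E u(\lambda)^2\le{\rm e}\,C_t\,b^{2k_0}(0.99)^N .
\end{equation}
Gaussian hypercontractivity~\cite{janson} states that such a polynomial
obeys $\E|u|^q\le(q-1)^{qk_0/2}(\E u^2)^{q/2}$ for $q\ge2$. Fix $q$ so
large that $(0.99)^{q/2}<1/16000$. We have
$(u-\delta)_+^2\le\delta^{2-q}|u|^q$. Also
$\|\Gamma v\|_*^2\le4000^N\|v\|_2^2$ for any $v$, because
$\beta^2\theta_l<4000$. Therefore
\begin{equation}
\E\|\Gamma(u-\delta)_+\|_*^2\le N^{O(1)}
\big[4000\,(0.99)^{q/2}\big]^N=o(4^{-N}).
\label{U}
\end{equation}

Since $\Gamma$ fixes constants,
$\delta-U=\Gamma(\delta-u)_+-\Gamma(u-\delta)_+$. We thus have the exact
identity
\begin{equation}
1+2\delta+bf=\delta+\psi(f)+\Gamma(\delta-u)_++w,\qquad
w=-T-\Gamma(u-\delta)_+ .
\end{equation}
By (\ref{T}), (\ref{U}) and Markov's inequality, $\|w\|_*\le2^{-N}\delta$
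with probability tending to one. This is (\ref{crit}), with $h=\psi(f)$
and $h'=(\delta-u)_+$, and (B) is proved.

The restriction to almost all states cannot be removed from (B). Let
$\hat\Pi$ be the triplet projector of two spins, tensored with
$|0\rangle\langle0|$ for each of the others. The state
$(I-\hat\Pi)/(2^N-3)$ has $r^2=3/(2^N-3)$, far below $r_N^2$.
Conditioning on the outcome $0$ for the other spins leaves a singlet, so
this state is not classical.

\section{Conclusions}
\label{sec4}

Non-negativity of the JQP of three orthogonal components implies
classicality of two spins under measurements of spin components. It does
not imply classicality of five or more spins, nor does it imply
separability. The criterion (\ref{crit}) is sufficient for classicality
of any number of spins under all POVMs. It shows that typical states stop
being classical at an excess purity $\Tr\hat\rho^2-2^{-N}$ which lies
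asymptotically between one and two times $(2/5)^NN\ln N$. Generalized
measurements can therefore lower that threshold by at most a factor of
two. We have not determined the exact constant between 1 and 2, nor
whether $p\ge0$ implies classicality for $N=3$ and $N=4$. The constants
in (\ref{norm}) were chosen to keep the proof short, so the gain from the
term $w$ is an asymptotic one.

\end{document}
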